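\documentclass{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\dQ}{\mathtt{d}_{Q}}
\newcommand{\dQW}{\mathtt{d}_{\tilde Q,W}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dmu}{\,\mathsf{d}\mu}

\title{\sffamily Sketched MinDist from a Single Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \textsf{MinDist} sketch of Phillips and Tang records the distances
\[
\dist(q,S)=\inf_{p\in S}\|p-q\|
\]
from a shape $S$ to the landmarks $q\in Q$, and compares shapes by the Euclidean distance between these records. For shapes in $[0,L]^d$ at distance at least $\rho$, their main theorem bounds the total sensitivity, and hence the number of landmarks one needs to sample, by $(L/\rho)^{2d/(d+2)}$ times a logarithmic factor that depends on $Q$. We prove this theorem in a few lines, by averaging the triangle inequality over the cells of one grid. The proof also removes the logarithmic factor, and the resulting bound is tight in every fixed dimension. In the plane, the total sensitivity is at most $24L/\rho$ for every $Q$. We also give a direct proof of their \emph{for all} guarantee for trajectories with $k$ segments, with $k$ in place of $k^3$.
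\end{abstract}

\section{Introduction}

This paper concerns the distance $\dQ$ between geometric objects studied by Phillips and Tang~\cite{PT18,PT20}. Fix a dimension $d$, a domain $\Omega_L=[0,L]^d$, and a multiset $Q\subset\Omega_L$ of $n$ \emph{landmarks}. Let $\mu(A)=|Q\cap A|/n$, and write $\|g\|_\mu^2=\int g^2\dmu$. A \emph{shape} is a nonempty closed subset of $\Omega_L$. For a pair of shapes $P=(S_1,S_2)$, define
\[
g_P(x)=\dist(x,S_1)-\dist(x,S_2)
\qquad\text{and}\qquad
\dQ(P)=\|g_P\|_\mu .
\]
Given $0<\rho<L$, we call $P$ \emph{admissible} if $\dQ(P)\geq\rho$.

The task is to replace $Q$ by a short list $\tilde Q=(x_1,\dots,x_N)$ of its points, with weights $W=(w_1,\dots,w_N)$, so that $\dQW(P)=\big(\sum_i w_i\,g_P(x_i)^2\big)^{1/2}$ satisfies
\begin{equation}\label{eq:goal}
(1-\eps)\,\dQ(P)\leq\dQW(P)\leq(1+\eps)\,\dQ(P).
\end{equation}
A random choice of $\tilde Q,W$ is a \emph{$(\rho,\eps,\delta)$-approximation} if each admissible pair satisfies \eqref{eq:goal} with probability at least $1-\delta$. It is \emph{strong} over a class of shapes if, with that probability, all admissible pairs from the class satisfy \eqref{eq:goal} at once. The sample size is governed by the \emph{sensitivity} of a landmark and the \emph{total sensitivity},
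\[
\sigma(q)=\sup_{P\text{ admissible}}\frac{g_P(q)^2}{\|g_P\|_\mu^2}
\qquad\text{and}\qquad
\SG=\int\sigma\dmu ,
\]
where an empty supremum is $0$.

The main theorem of Phillips and Tang~\cite[Theorems 3.1 and 3.2]{PT20} states that
\begin{equation}\label{eq:PT}
\SG\leq\SG_Q=O\left(\Big(\frac L\rho\Big)^{\frac{2d}{d+2}}
\min\Big(\log\frac L\eta,\ \log n,\ \Big(\frac L\rho\Big)^2\Big)^{\frac2{d+2}}\right),
\end{equation}
and that $\SG_Q/(\delta\eps^2)$ samples give a $(\rho,\eps,\delta)$-approximation. Here $\eta$ is the least $\ell_\infty$ distance between distinct landmarks. Throughout, hidden constants depend only on $d$, and logarithms inside $O(\cdot)$ are read as at least $1$.

\subsection{Our Results}

We use the abbreviations
\begin{equation}\label{eq:tK}
t=(L/\rho)^{\frac2{d+2}}>1
\quad\text{and}\quad
K=t^d=(L/\rho)^{\frac{2d}{d+2}},
\qquad\text{so that}\qquad
(L/t)^2=K\rho^2 .
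\end{equation}

For general shapes we show that every $Q$ satisfies
\[
\SG\leq(2^{d+1}+8d)\,K,
\]
and that $(2^{d+1}+8d)K/(\delta\eps^2)$ samples give a $(\rho,\eps,\delta)$-approximation (Theorem~\ref{thm:main}). This is the theorem of Phillips and Tang with the second factor of \eqref{eq:PT} deleted. The whole proof is Section~\ref{sec:upper}, and it uses only the triangle inequality and Chebyshev's inequality. Some $Q$ has $\SG\geq2^{-d}K$ (Lemma~\ref{lem:lower}), so the worst-case total sensitivity is $\Theta(K)$. In~\cite{PT20} the bound $O(K)$ was obtained for near-uniform $Q$, and the matching lower bound for $d=2$.

For trajectories with at most $k$ segments, we show that $O\big(\frac K{\eps^2}(k\log K+\log\frac1\delta)\big)$ samples give a strong approximation (Theorem~\ref{thm:strong}). The corresponding bound in \cite[Theorem 4.1]{PT20} is $O\big(\frac{\SG_Q}{\eps^2}(k^3\log\SG_Q+\log\frac1\delta)\big)$.

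Our sampling probabilities come from counting the landmarks in each grid cell. Appendix~\ref{app:PT} shows that both sample bounds also hold, up to constants, for the probabilities used in~\cite{PT20}. The results of that paper on hyperplanes and on exact reconstruction are independent of \eqref{eq:PT}, and we do not treat them.

\subsection{Connections to Earlier Work, and the Core Idea}

\paragraph{The original proof.}
The only earlier proof of \eqref{eq:PT} that we know is the one in~\cite{PT20}. It assigns to each landmark a number $C_q$, which measures how sparse $Q$ is around $q$ at the worst radius. A case analysis bounds $\sigma(q)$ in terms of $C_q$, by showing that $|g_P|$ stays large near a point where it is large. The $C_q$ are then summed by applying H\"older's inequality, grouping the landmarks by their worst radius, and building a grid for each group. The logarithm in \eqref{eq:PT} counts the groups.

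We keep two ingredients of that proof: $g_P$ varies slowly, and inverse cell masses are easy to sum. The difference is that the radius need not adapt to the landmark or to the pair. The single scale $L/t$ serves all of them, because the variation of $g_P$ at that scale can be charged to the assumption $\dQ(P)\geq\rho$. The numbers $C_q$, and the work of summing them, then disappear.

\paragraph{Sensitivity sampling.}
Sensitivities, and the variance bound that turns them into a sampling guarantee, are due to Langberg and Schulman~\cite{LS10}. Bounding a sensitivity by an inverse cluster size plus a displacement term is a familiar step for $k$-means; see Varadarajan and Xiao~\cite{VX12}, and Bachem, Lucic and Krause~\cite[Lemma 2.2]{BLK17}. Lemma~\ref{lem:grid} carries that step over to pairs of shapes. Grid cells play the part of the clusters, and $\rho^2$ plays the part of the optimal clustering cost.

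\paragraph{Guarantees for all pairs.}
Phillips and Tang obtain strong approximations by bounding a shattering dimension and invoking the coreset framework of Braverman, Feldman and Lang~\cite{BFL16}. For related range spaces of curves, dimension bounds nearly linear in $k$ are now known~\cite{BCDH23,CH23}. We avoid range spaces, and instead round the vertices of the curves to finer and finer grids. This is the classical chaining method of Kolmogorov and Dudley~\cite{Dud67}.

\section{The Distance Between Two Shapes}

In this section we determine the worst-case total sensitivity. A short example comes first, since it points to the right grid. The upper bound does not depend on it.

\subsection{Lower Bound from a Grid}

As in \cite[Lemma 3.1]{PT20}, we use pairs of shapes that only one landmark can tell apart.

\begin{lemma}\label{lem:lower}
For every $d\geq1$ and $L>\rho>0$, there is a set $Q\subset\Omega_L$ with $\SG\geq2^{-d}K$.
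\end{lemma}

\begin{proof}
Let $m=\lfloor t\rfloor\geq t/2$ and $Q=\frac Lm\{1,\dots,m\}^d$. Given $q\in Q$, take $S_1=\frac Lm\{0,\dots,m\}^d$ and $S_2=S_1\setminus\{q\}$. Then $|g_P(q)|=L/m$, and $g_P$ vanishes at all other landmarks. Hence $\dQ(P)^2=L^2/m^{d+2}\geq\rho^2$, so $P$ is admissible and $\sigma(q)\geq m^d\geq2^{-d}K$.
\end{proof}

\subsection{Upper Bound from a Grid}
\label{sec:upper}

Let $m=\lceil t\rceil\leq2t$, and partition $\Omega_L$ into $m^d$ cubical cells of side $L/m$, giving each boundary point to one of the cells it touches. For a landmark $q$ in the cell $C$, define its \emph{grid score}
\begin{equation}\label{eq:score}
s(q)=\frac2{\mu(C)}+8dK .
\end{equation}

\begin{lemma}\label{lem:grid}
The grid score satisfies $\sigma\leq s$ and $\int s\dmu\leq(2^{d+1}+8d)K$.
\end{lemma}

\begin{proof}
Let $P$ be admissible, let $g=g_P$, and let $q$ be a landmark in the cell $C$. The distance to a set is $1$-Lipschitz, so $g$ is $2$-Lipschitz. Every $x\in C$ has $\|q-x\|^2\leq d(L/t)^2=dK\rho^2$, and therefore
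\[
g(q)^2\leq\big(|g(x)|+2\|q-x\|\big)^2\leq2g(x)^2+8dK\rho^2 .
\]
Average over the landmarks $x\in C$, and use $\rho\leq\|g\|_\mu$:
\[
g(q)^2\leq\frac2{\mu(C)}\int_Cg^2\dmu+8dK\rho^2\leq s(q)\,\|g\|_\mu^2 .
\]
Thus $\sigma\leq s$. The first term of \eqref{eq:score} integrates to $2$ over each cell of positive mass, so
$\int s\dmu\leq2m^d+8dK\leq(2^{d+1}+8d)K$.
\end{proof}

Call any function $s\geq\sigma$ on $Q$ a \emph{score}, and let $T=\int s\dmu$ be its \emph{total}. An \emph{$s$-sensitive sample} of size $N$ consists of independent draws $x_1,\dots,x_N$ from the distribution $s\mu/T$, with weights $w_i=T/(Ns(x_i))$. Lemma~\ref{lem:grid} now yields the main theorem.

\begin{theorem}\label{thm:main}
Let $L>\rho>0$, $Q\subset[0,L]^d$ and $\eps,\delta\in(0,1)$. The total $T$ of the grid score satisfies
\[
\SG\leq T\leq(2^{d+1}+8d)\Big(\frac L\rho\Big)^{\frac{2d}{d+2}} .
\]
For this score, or any other score $s$ with total $T$, an $s$-sensitive sample of size $N\geq T/(\delta\eps^2)$ is a $(\rho,\eps,\delta)$-approximation.
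\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:grid}. For the second, let $P$ be admissible and put
\begin{equation}\label{eq:Y}
Y_P(x)=\frac{T\,g_P(x)^2}{s(x)\,\|g_P\|_\mu^2},
\qquad\text{so that}\qquad
\bar Y_P:=\frac1N\sum_{i=1}^NY_P(x_i)=\frac{\dQW(P)^2}{\dQ(P)^2}.
\end{equation}
(A landmark with $s(x)=0$ has $g_P(x)=0$ and can be ignored.) Each $Y_P(x_i)$ lies in $[0,T]$ and has mean $1$, so its variance is at most $T$. By Chebyshev's inequality, $\Pr[|\bar Y_P-1|>\eps]\leq T/(N\eps^2)\leq\delta$. Finally, $|\bar Y_P-1|\leq\eps$ implies \eqref{eq:goal}.
\end{proof}

\paragraph{Remark.}
The same proof applies to any Borel probability measure $\mu$ on $\Omega_L$, after discarding the cells of mass zero. For the continuous uniform distribution the grid score is constant, so the sample is uniform with equal weights; this recovers \cite[Corollary 3.1]{PT20}.

\section{Strong Approximations for Trajectories}

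In this section the shapes are polygonal curves in $\Omega_L$ with at most $k$ segments, where $k\geq1$. Repeating a vertex if necessary, we describe such a curve by $k+1$ vertices. A pair $P$ of curves is then a point of $[0,L]^D$, where $D=2d(k+1)$. Fix a score $s$ with total $T$ such that $s\geq1$; the grid score is one. We first check that the function $Y_P$ of \eqref{eq:Y} changes slowly with $P$.

\begin{lemma}\label{lem:move}
For admissible pairs $P,P'\in[0,L]^D$, we have $|Y_P-Y_{P'}|\leq8\sqrt d\,T\,\|P-P'\|_\infty/\rho$ on $Q$.
\end{lemma}

\begin{proof}
In passing from $P$ to $P'$, each vertex moves by at most $\sqrt d\,\|P-P'\|_\infty$, and hence so does each convex combination of two consecutive vertices. So $|g_P-g_{P'}|\leq b:=2\sqrt d\,\|P-P'\|_\infty$ everywhere, and the norms $a=\|g_P\|_\mu$ and $a'=\|g_{P'}\|_\mu$ differ by at most $b$. The functions $u=g_P/(a\sqrt s)$ and $u'=g_{P'}/(a'\sqrt s)$ take values in $[-1,1]$, and
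\[
a\,|u-u'|=\Big|\frac{g_P-g_{P'}}{\sqrt s}+(a'-a)u'\Big|\leq2b .
\]
Since $a\geq\rho$, we get $|Y_P-Y_{P'}|=T\,|u+u'|\,|u-u'|\leq4Tb/\rho$.
\end{proof}

We use two standard Chernoff--Hoeffding bounds~\cite{Hoe63,DP09} for the average $\bar Z$ of $N$ independent copies of a random variable $Z$:
\begin{align}
\Pr[|\bar Z-1|>a]&\leq2e^{-Na^2/(3T)}
&&\text{if }Z\in[0,T],\ \E Z=1,\ 0<a<1;\label{eq:chernoff}\\
\Pr[|\bar Z|>a]&\leq2e^{-Na^2/(2b^2)}
&&\text{if }Z\in[-b,b],\ \E Z=0,\ a>0.\label{eq:hoeffding}
\end{align}

\begin{theorem}\label{thm:strong}
Let $L>\rho>0$, $Q\subset[0,L]^d$ and $\eps,\delta\in(0,1)$. Let $s\geq1$ be a score with total $T$, and put $M=\lceil8\sqrt d\,TL/\rho\rceil$. An $s$-sensitive sample of size
\[
N\geq\frac{128\,T}{\eps^2}\,\Lambda,
\qquad\text{where }\Lambda=D\ln(2M)+\ln\frac5\delta,
\]
is a strong $(\rho,\eps,\delta)$-approximation over curves with at most $k$ segments. If $T=O(K)$, as for the grid score, then $N=O\big(\frac K{\eps^2}(k\log K+\log\frac1\delta)\big)$ suffices.
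\end{theorem}

\begin{proof}
For each level $j\geq0$, partition $[0,L]^D$ into $(2^jM)^D$ equal cubes, each level refining the previous one. In every cube that contains an admissible pair, fix one such pair as its representative. For admissible $P$, let $P_j$ be the representative of its level-$j$ cube. The pairs $P_j$ and $P_{j-1}$ share a cube of level $j-1$, so Lemma~\ref{lem:move} gives
\[
|Y_P-Y_{P_j}|\leq2^{-j}
\qquad\text{and}\qquad
|Y_{P_j}-Y_{P_{j-1}}|\leq2^{1-j}.
\]

We claim that with probability at least $1-\delta$, all admissible $P$ satisfy
\begin{equation}\label{eq:chain}
|\bar Y_{P_0}-1|\leq\frac\eps2
\qquad\text{and}\qquad
|\bar Y_{P_j}-\bar Y_{P_{j-1}}|\leq\frac{\eps j}{2^{j+2}}\quad\text{for all }j\geq1 .
\end{equation}
There are at most $M^D$ choices of $P_0$. By \eqref{eq:chernoff}, the first condition fails with probability at most $2M^De^{-\Lambda}\leq2\delta/5$. For $j\geq1$, the level-$j$ cube determines both $P_j$ and $P_{j-1}$, which leaves at most $(2M)^{jD}$ choices. The difference $Y_{P_j}-Y_{P_{j-1}}$ has mean $0$. So by \eqref{eq:hoeffding} and $T\geq1$, the condition at level $j$ fails with probability at most
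\[
2(2M)^{jD}e^{-N\eps^2j^2/128}\leq2(2M)^{jD}e^{-j\Lambda}=2(\delta/5)^j .
\]
The failure probabilities sum to at most $2\delta/5+\delta/2<\delta$, which proves the claim.

Since $\bar Y_{P_j}\to\bar Y_P$ and $\sum_{j\geq1}j2^{-j}=2$, adding the bounds in \eqref{eq:chain} gives $|\bar Y_P-1|\leq\eps$, and hence \eqref{eq:goal}. For the last statement, $L/\rho\leq K^{3/2}$ and $T=O(K)$ give $\ln(2M)=O(\log K)$.
\end{proof}

\section{Conclusion}

One grid, of side about $L^{d/(d+2)}\rho^{2/(d+2)}$, gives both the upper and the lower bound on the total sensitivity of the \textsf{MinDist} sketch. Its worst-case value is $\Theta((L/\rho)^{2d/(d+2)})$, with no dependence on the number or spacing of the landmarks. The upper bound uses only that each sketch coordinate is a $1$-Lipschitz function of its landmark, so it holds for any other sketch with this property. Our lower bound concerns the total sensitivity alone, and we make no claim that the sample sizes are optimal in $\eps$, $\delta$ or $k$.

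\appendix

\section{The Sampling Probabilities of Phillips and Tang}
\label{app:PT}

Nothing above depends on this appendix. Its purpose is to show that the sampling scheme of~\cite{PT20}, left unchanged, also needs no logarithmic factor. Let $p=2/(d+2)$, and let $B_\infty(q,r)$ be the closed $\ell_\infty$ ball of radius $r$ about $q$. That scheme samples according to
\[
s^*(q)=\big(4(8\sqrt d)^d\,C_q\big)^pK,
\qquad\text{where}\qquad
C_q=\sup_{0<r\leq L}\frac{(r/L)^d}{\mu(B_\infty(q,r))}.
\]
The first half of the next proof condenses that of \cite[Lemma 3.2]{PT20}. The second half is the classical weak-type argument for the dyadic maximal function, followed by Kolmogorov's integration of a power $p<1$.

\begin{lemma}\label{lem:PT}
We have $s^*\geq\max(\sigma,1)$ and $\int C_q^{\,p}\dmu(q)\leq12$.
\end{lemma}

\begin{proof}
Taking $r=L$ gives $C_q\geq1$, so $s^*\geq1$. Let $P$ be admissible, with $a=\|g_P\|_\mu$ and $b=|g_P(q)|>0$. Since $b\leq\sqrt d\,L$, the radius $r=b/(4\sqrt d)$ is at most $L$. As $g_P$ is $2$-Lipschitz, $|g_P|\geq b/2$ on $B_\infty(q,r)$, and so $a^2\geq(b^2/4)(r/L)^d/C_q$. Rearranging and using $a\geq\rho$,
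\[
(b/a)^{d+2}\leq4(4\sqrt d)^d\,C_q\,(L/\rho)^d .
\]
Raising this to the power $p$ shows that $\sigma(q)\leq s^*(q)$.

Now consider nested partitions of $\Omega_L$ into cubes of side $L2^{-j}$, for $j\geq0$, and let $\lambda>0$. If $C_q>\lambda$, then $\mu(B_\infty(q,r))<(r/L)^d/\lambda$ for some $r\leq L$. The cube $A\ni q$ with side in $(r/2,r]$ lies in this ball, so
\[
\mu(A)<\frac{2^d}\lambda\cdot\frac{\mathrm{vol}(A)}{L^d}.
\]
Choose one such cube for each landmark with $C_q>\lambda$. The maximal chosen cubes are disjoint and cover these landmarks, so $\mu\{q:C_q>\lambda\}\leq2^d/\lambda$. Since $dp<2$ and $p\leq2/3$,
\[
\int C_q^{\,p}\dmu(q)\leq\int_0^\infty\min\big(1,\,2^dy^{-1/p}\big)\,\mathsf{d}y=\frac{2^{dp}}{1-p}\leq12 .\qedhere
\]
\end{proof}

Thus $s^*$ is a score with $s^*\geq1$ and total $O(K)$, and the sampling guarantees of Theorems~\ref{thm:main} and~\ref{thm:strong} apply to it.

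\end{document}
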